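\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Bb}{\mathfrak{B}}
\newcommand{\Jj}{\mathfrak{J}}
\newcommand{\Rr}{\mathfrak{R}}
\newcommand{\Cl}{\CC\mathrm{liff}_1}
\newcommand{\KKG}{KK^{\ZZ_2}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Hom}{\operatorname{Hom}}
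\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}

\title[Graded AF algebras]{Graded AF algebras, equivariant $K$-theory, and gradings of $\Oo_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a separable $\ZZ_2$-graded $C^*$-algebra is an inductive limit of
finite-dimensional graded $C^*$-algebras if and only if it and its even part are AF and
its graded ideals lie in the equivariant bootstrap class. No simplicity, outerness or
regularity is assumed. This solves Blackadar's problem on symmetries of AF algebras modulo
the equivariant universal coefficient theorem. We also prove that the bootstrap hypothesis
is redundant if and only if every outer grading of $\Oo_2$ with even part $\Oo_2$ has the
Rokhlin property.
\end{abstract}

\maketitle

\section{Introduction}

We pursue two goals. One is to decide which graded $C^*$-algebras can be assembled from
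finite-dimensional graded pieces, that is, from graded matrix algebras and from matrix
algebras over the Clifford algebra $\Cl$. Our answer involves a homological hypothesis, and
the other goal is to determine exactly what it would take to remove it.

Kumjian, Pask and Sims \cite[\S8]{KPS} compute the graded $K$-theory of some gradings of AF
algebras by writing them as limits of finite-dimensional graded algebras. Gradings with such
a decomposition are completely understood: following Handelman and Rossmann \cite{HR},
Elliott and Su \cite{ES} classified them by ordered $K$-theory. But a decomposition need not
exist. Blackadar \cite{B2} constructed a grading of the CAR algebra whose even part is not
AF, and further examples are in \cite{Ku, BEEK}. This leaves the question, which we call
\emph{Blackadar's problem}, of whether that is the only obstruction. If $A$ and its even
part $A_0$ are both AF, is $A$ a limit of finite-dimensional graded algebras?

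Our main result, Theorem~\ref{thm:main}, says that it is, precisely when the graded ideals of
$A$ belong to the $\ZZ_2$-equivariant bootstrap class. This is the equivariant counterpart
of the usual UCT hypothesis, and it holds for every inductive limit of graded type~I
algebras. The ideal lattice of $A$ is arbitrary. The algebra may have elementary
subquotients, and the grading may be inner on some subquotients and outer on others. By
comparison, the classification theorems of \cite{HR, ES, Su} start from a given inductive
limit decomposition, those of \cite{I} assume the Rokhlin property or its dual, and that of
\cite{GS2} concerns purely infinite simple algebras.

The proof follows the pattern that Lin \cite{L} and Dadarlat and Eilers \cite{DE} used for
simple algebras without gradings. One first obtains a finite-dimensional approximation after
adding an auxiliary map, and then finds room for the auxiliary map inside the algebra. For
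the first step we use the stable uniqueness theorem of Gabe and Szab\'o \cite{GS1}, together
with an induction over ideals modelled on Brown's extension theorem \cite{Bro}. For the
second we adjoin to $A$ a self-adjoint unitary in two ways: an odd one that is central, and
an even one that implements the grading. Both enlargements are limits of finite-dimensional
graded algebras. We show that, apart from a small summand, the inclusion of $A$ in its
ultrapower is a sum of two maps, one extending to each enlargement.

We do not know whether the bootstrap hypothesis is automatic, but we identify what is at
stake. Meyer \cite[\S1]{M} asks whether an action lies in the equivariant bootstrap class
whenever the algebra and the crossed product satisfy the UCT. We prove that Blackadar's
problem, with no additional hypothesis, is equivalent to the nuclear $\ZZ_2$ case of Meyer's
question. It is also equivalent to a statement about a single algebra: every outer grading of
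$\Oo_2$ with even part $\Oo_2$ has the Rokhlin property.

Section~\ref{sec:background} contains preliminaries. In Section~\ref{sec:K} we show that the
$K$-theory of our algebras is a flat module, and deduce a stable approximation theorem. In
Section~\ref{sec:ideals} we make that approximation respect ideals.
Section~\ref{sec:central} studies central sequences, and does not use the bootstrap
hypothesis. We prove the main theorem in Section~\ref{sec:main}, where we also comment on the
conjecture of \cite[\S9]{KPS}. The equivalences just described are proved in
Section~\ref{sec:O2} (Theorem~\ref{thm:equiv}).

\section{Background}\label{sec:background}

\subsection*{Notation}
We write $\alpha$ for every grading automorphism, and $A_0, A_1$ for the even and odd parts
of $A$. Maps, subalgebras and ideals are \emph{graded} if they are equivariant or invariant
for $\alpha$. Tensor products are the ordinary ones, with the diagonal grading. We write
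$\widehat A = A \rtimes_\alpha \ZZ_2$, with canonical unitary $\lambda$ and with the dual
grading $\hat\alpha$. A map $\theta$ is \emph{$(W,\eta)$-multiplicative} if $\|\theta(ab) -
\theta(a)\theta(b)\| \le \eta$ for $a, b \in W$. We abbreviate ``unital completely positive''
to ucp.

Let $A$ and $E$ be unital graded $C^*$-algebras. As in \cite{KPS}, a \emph{graded projective}
$E$-module is a finitely generated projective graded Hilbert module $Y$, and $Y^\op$ is $Y$
with its two homogeneous parts exchanged. A \emph{map of $A$ over $E$} is a graded ucp map
$\theta : A \to \Kk(Y)$ for such a module. It is a \emph{representation} if it is
multiplicative, and a \emph{scalar map} if $E = \CC$. We write $\theta^\op$ for the same map
into $\Kk(Y^\op)$, $n\theta$ for the sum of $n$ copies, and $\cong$ for equivalence under an
even unitary. If $\phi : E \to \Kk(Y')$ is a representation, then $\phi\theta$ is the map $a
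\mapsto \theta(a) \otimes 1$ into $\Kk(Y \otimes_\phi Y')$. This is additive in each
variable, and $\phi^\op\theta \cong \phi\theta^\op$.

\subsection*{Graded AF algebras}
A finite-dimensional graded $C^*$-algebra is the sum of its minimal graded ideals, or
\emph{blocks}. Each block is either $\Ll(H)$ for a graded Hilbert space $H$, or $M_n \otimes
\Cl$.

\begin{dfn}
A graded $C^*$-algebra $A$ is \emph{graded AF} if it is the closure of an increasing sequence
of finite-dimensional graded subalgebras. It is \emph{doubly AF} if $A$ and $A_0$ are
separable AF algebras. A subset of $A$ is \emph{$\eps$-finite} if there is a
finite-dimensional graded subalgebra within distance $\eps$ of each of its points.
\end{dfn}

The two corners of $\widehat A$ cut out by $(1 \pm \lambda)/2$ are copies of $A_0$. So by
\cite{Bro}, $A$ is doubly AF if and only if $A$ and $\widehat A$ are AF. The property passes
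to $\widehat A$, to graded ideals and quotients, to unitisations, and to the algebras
$\Kk(Y)$.

\begin{lem}\label{lem:lift}
Let $E$ be a unital graded $C^*$-algebra such that $E$ and $E_0$ have real rank zero. Let $I$
be a graded ideal of $E$, and let $F$ be a finite-dimensional graded $C^*$-algebra.
\begin{enumerate}[(i)]
\item Every graded homomorphism $F \to E/I$ lifts to a graded homomorphism $F \to E$.
\item If $F \subseteq E$, then $I$ has an approximate identity of even projections that
commute with $F$.
\end{enumerate}
\end{lem}
\begin{proof}
We use the basic properties of real rank zero from \cite{BP}. Choose homogeneous matrix units
$e_{ij}$ in each block; for $M_n \otimes \Cl$, take those of $M_n$.

(i) Lift all the diagonal matrix units to orthogonal even projections $p_i$. In a given
block, lift $e_{i1}$ to a homogeneous $x_i \in p_i E p_1$, with $x_1 = p_1$. Subtracting a
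large projection of $p_1 I_0 p_1$ from $p_1$ gives a projection $p$ such that each $p x_i^*
x_i p$ is invertible in $pEp$. The polar parts of the $x_i p$ generate the required matrix
units. For a block $M_n \otimes \Cl$, lift the odd generator of $e_{11} \otimes \Cl$ to an odd
self-adjoint $z \in pEp$. The hereditary subalgebra generated by $z_+$ contains a projection
$f$ equal to $z_+$ modulo $I$. Since $\alpha(z_+) = z_-$, we have $f\alpha(f) = 0$. Replace
$p$ by $f + \alpha(f)$ and $z$ by $f - \alpha(f)$.

(ii) We may assume that $1 \in F$. Sum the projections $\sum_i e_{i1} d e_{1i}$ over the
blocks, where $d$ runs through an approximate identity of projections in $e_{11} I_0 e_{11}$.
For a block $M_n \otimes \Cl$, write $e_{11} = f + \alpha(f)$ with $f$ minimal in $F$, and
take $d = d' + \alpha(d')$ with $d'$ a projection in $fIf$.
\end{proof}

By (i) for products of finite-dimensional algebras, if a finite-dimensional graded subalgebra
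$F$ is nearly contained in another one, $G$, then there is a graded homomorphism $\mu : F \to
G$ close to the inclusion. After units are adjoined, the polar part of $\int_{\mathcal{U}(F)}
\mu(w)w^*\,dw$ is an even unitary near $1$ that conjugates $F$ into $G$. So Bratteli's
argument \cite{Br} shows that \emph{a separable graded $C^*$-algebra is graded AF if and only
if its finite subsets are $\eps$-finite for every $\eps > 0$.} In particular, the graded AF
algebras are closed under graded ideals and quotients, tensoring with graded matrix algebras,
and corners by even projections.

\subsection*{Two enlargements}
Let $A$ be unital. For $s \in \ZZ_2$, let $A^{(s)}$ be the universal graded $C^*$-algebra
generated by $A$ and a self-adjoint unitary $u_s$ of degree $s$ such that
\[
u_s a = \alpha^{1+s}(a) u_s \quad\text{for all } a \in A.
\]
So $A^{(1)} = A \otimes \Cl$, which is $A \oplus A$ with a grading that exchanges the
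summands, and $A^{(0)}$ is $A \rtimes_\alpha \ZZ_2$ with the inner grading $\Ad u_0$. Hence
\emph{if $A$ is doubly AF, then $A^{(0)}$ and $A^{(1)}$ are graded AF}, and the approximating
subalgebras can be chosen to contain $u_s$.

Let $\beta$ be the graded automorphism of $A^{(s)}$ that fixes $A$ and negates $u_s$. For a
graded ideal $J$ of $A$, put $J^{(s)} = J + Ju_s$. Every $\beta$-invariant graded ideal $K$ of
$A^{(s)}$ equals $(K \cap A)^{(s)}$. A graded ucp map $\theta$ extends to a graded ucp map
$\theta^{(s)} : a + bu_s \mapsto \theta(a) + \theta(b)u_s$. For a graded projective module
$Z$, we put $Z^{(s)} = Z \otimes_A A^{(s)}$, and identify $\Kk(Z)^{(s)}$ with $\Kk(Z^{(s)})$
by letting $u_s$ act as $\alpha^{1+s} \otimes u_s$.

\subsection*{Equivariant Kasparov theory}
We regard gradings as actions, and work in the triangulated category $\KKG$ of \cite{MN}. The
\emph{equivariant bootstrap class} $\Bb$ is the localising subcategory generated by $\CC$ and
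$\Cl = C(\ZZ_2)$. It consists of the separable algebras that are $\KKG$-equivalent to a graded
type~I algebra \cite[\S3.1]{DEM}. Completely positive liftings can be averaged over $\ZZ_2$.
So among nuclear algebras $\Bb$ has the two-out-of-three property for extensions and is closed
under sequential inductive limits, and such limits satisfy Milnor's sequence \cite[\S2]{MN}.

Put
\[
M(A) := K_0(\widehat A) \oplus K_0(A) \cong \KKG(\CC \oplus \Cl, A).
\]
The inclusions $A \subseteq \widehat A \subseteq \widehat A \rtimes \ZZ_2 \cong M_2(A)$ induce
maps $\ind : K_0(A) \to K_0(\widehat A)$ and $\res : K_0(\widehat A) \to K_0(A)$. The ring
$\Rr$ of natural operations on $M$ has a $\ZZ$-basis consisting of the two coordinate
projections and $\alpha_*, \hat\alpha_*, \ind, \res$. The relations are that $\alpha_*$ and
$\hat\alpha_*$ are involutions, and that
\begin{gather*}
\res\ind = 1 + \alpha_*, \qquad \ind\res = 1 + \hat\alpha_*,\\
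\ind\alpha_* = \hat\alpha_*\ind = \ind, \qquad \res\hat\alpha_* = \alpha_*\res = \res.
\end{gather*}
The module $M(A)$ is part of K\"ohler's invariant; see \cite{M}. We have $M(\CC \oplus \Cl)
\cong \Rr$. If $F$ is finite dimensional, then it is equivariantly Morita equivalent to a sum
of copies of $\CC$ and $\Cl$. So $M(F)$ is finitely generated and projective, and
\[
\KKG(F,A) = \Hom_\Rr(M(F), M(A)).
\]
If $A$ is unital, each element of this group has the form $[\psi] - [\sigma \otimes 1_A]$ with
$\psi$ a representation of $F$ over $A$ and $\sigma$ a scalar representation. This is because
a $K_0$-class is the difference of a projective module and a free one.

The following is the main theorem of \cite{GS1} for a Cuntz pair with trivial cocycles. The
unitaries given there are asymptotically even, and we replace them by the polar parts of their
even components.

\begin{thm}[Gabe--Szab\'o]\label{thm:GS}
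Let $\phi, \psi : A \to E$ be graded homomorphisms of separable graded $C^*$-algebras with the
same class in $\KKG(A,E)$. There are a countably generated graded Hilbert $E$-module $X$, a
graded homomorphism $\Theta : A \to \Ll(X)$, and even unitaries $v_k \in 1 + \Kk(E \oplus X)$
such that $v_k(\phi(a) \oplus \Theta(a))v_k^* \to \psi(a) \oplus \Theta(a)$ for all $a \in A$.
\end{thm}

\section{$K$-theory of doubly AF algebras}\label{sec:K}

In this section we show that a doubly AF algebra in $\Bb$ has finite-dimensional graded
approximations once a scalar map has been added to the identity.

\begin{lem}\label{lem:flat}
If $A$ is doubly AF, then $M(A)$ is a flat $\Rr$-module.
\end{lem}
\begin{proof}
We first show that the four-periodic complex
\begin{equation}\label{eq:periodic}
\cdots \xrightarrow{\ind} K_0(\widehat A) \xrightarrow{1 - \hat\alpha_*} K_0(\widehat A)
\xrightarrow{\res} K_0(A) \xrightarrow{1 - \alpha_*} K_0(A) \xrightarrow{\ind} \cdots
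\end{equation}
is exact (compare \cite[\S10.7]{B}). Let $\ZZ_2$ act on the closed unit disc by $-1$.
Equivariant Bott periodicity and the vanishing of $K_1(\widehat A)$ identify $K_0^{\ZZ_2}(A
\otimes C(\TT))$ with the cokernel of $1 - \hat\alpha_*$. The action on $\TT$ is free, so this
group is also $K_0$ of the mapping torus of $\alpha$. As $K_1(A) = 0$, evaluation at a point
identifies it with $\ker(1 - \alpha_*)$. The composite isomorphism is induced by $\res$. This
gives exactness at two positions, and the same argument for $\widehat A$ gives the other two
by Takai duality.

Write $M = M(A)$. The complex~\eqref{eq:periodic} is $R_\bullet \otimes_\Rr M$ for a complex
$R_\bullet$ of projective right modules, and $R_\bullet$ is exact by the case $A = \CC \oplus
\Cl$. Let $L_1$ and $L_2$ be the cokernels of $\ind$ and $\res$ in $R_\bullet$. Both are
infinite cyclic groups. Exactness shows that $\Tor_1(L_j, M) = 0$ and that $L_j \otimes_\Rr M$
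embeds in the torsion-free group $M$. Hence $\Tor_1(L_j/2L_j, M) = 0$.

In $\Rr/2\Rr$, the elements $\ind$ and $\res$ generate a nilpotent ideal with quotient $\ZZ_2
\times \ZZ_2$. So the two modules $L_j/2L_j$ are the only simple right modules of even order,
and $\Tor_1(N,M) = 0$ whenever $|N|$ is a power of $2$.

Next, $\Rr[\frac12] \cong \ZZ[\frac12]^2 \times M_2(\ZZ[\frac12])$. So $M[\frac12]$ is flat,
and $\Tor_1(N,M) = 0$ when $|N|$ is odd. If $N$ is finitely generated and torsion free, then
$N[\frac12]$ is projective, so some $2^k$ annihilates $\Tor_1(N,M)$. Multiplication by $2^k$
is also surjective on this group, because $\Tor_1(N/2^kN, M) = 0$. So the group is zero. Every
finitely generated module is an iterated extension of modules of these three kinds.
\end{proof}

By Lazard's theorem, $M(A)$ is then the limit of a sequence of finitely generated free
modules. So there are finite-dimensional graded algebras $F_m$ and compatible classes in
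$\KKG(F_m, F_{m+1})$ and $\KKG(F_m, A)$ such that
\begin{equation}\label{eq:lazard}
M(A) = \varinjlim M(F_m).
\end{equation}
These classes need not be positive.

\begin{lem}\label{lem:uct}
Let $A \in \Bb$ be doubly AF, and let $E$ be a separable graded $C^*$-algebra with $K_1(E) =
K_1(\widehat E) = 0$. Then $\KKG(A,E) \to \Hom_\Rr(M(A), M(E))$ is injective.
\end{lem}
\begin{proof}
The homotopy colimit of the $F_m$ maps to $A$ by a morphism that is invertible on
$\KKG_*(\CC \oplus \Cl, \cdot)$. Both objects are in $\Bb$, so this morphism is an
equivalence. Each $\KKG_1(F_m, E)$ is zero. Milnor's sequence therefore gives $\KKG(A,E) =
\varprojlim \Hom_\Rr(M(F_m), M(E))$.
\end{proof}

\begin{prp}\label{prp:stable}
Let $A \in \Bb$ be unital and doubly AF. For each finite $W \subseteq A$ and $\eta > 0$, there
is a $(W,\eta)$-multiplicative scalar map $\sigma : A \to \Ll(H)$ such that $\{a \oplus
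(\sigma(a) \otimes 1_A) : a \in W\}$ is $\eta$-finite in $\Ll(\CC \oplus H) \otimes A$.
\end{prp}
\begin{proof}
We may assume that $1 \in W$. It is then enough to obtain the approximation with an additional
zero summand. Indeed, the image of $1$ is an even projection, which an even unitary near $1$
moves into the approximating subalgebra, and we can then compress by it.

For a graded algebra $B$, put $B' = B^{(0)} \oplus B^{(1)}$, and let $j : B \to B'$ be the
diagonal inclusion. By the universal property \cite{T}, $B \mapsto B'$ is a functor on $\KKG$
and $j$ is natural. The group $M(B')$ is naturally a sum of copies of $K_0(B)$ and
$K_0(\widehat B)$, so~\eqref{eq:lazard} gives $M(A') = \varinjlim M(F'_m)$. Each $j : F_m \to
F_m'$ has a graded left inverse. On a block $\Ll(H)$ send $u_0$ to the grading operator, and on
a block $M_n \otimes \Cl$ send $u_1$ to the generator of $\Cl$; in each case annihilate the
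other summand.

Let $G_1 \subseteq G_2 \subseteq \cdots$ be unital finite-dimensional graded subalgebras with
dense union in $A'$. For each $x$ in the countable group $M(A)$, choose $\tilde x$ in some
$M(G_n)$ with image $j_*(x)$. Factor $M(G_n) \to M(A')$ through some $M(F'_m)$, and compose
with the left inverse and with $M(F_m) \to M(A)$. If $m$ grows fast enough with $n$, the
resulting module maps $\kappa_n : M(G_n) \to M(A)$ satisfy, for each $x$,
\begin{equation}\label{eq:kappa}
\kappa_n(\tilde x) = x \quad\text{for all large } n.
\end{equation}

Write $\kappa_n = [\psi_n] - [\sigma_n \otimes 1_A]$. Composing with $j$ and with graded
conditional expectations $A' \to G_n$, we regard $\psi_n$ and $\sigma_n$ as asymptotically
multiplicative maps on $A$. After adding zero summands, $\psi_n$ and $\id \oplus (\sigma_n
\otimes 1_A)$ take values in a common algebra $E_n = \Ll(H_n) \otimes A$. They define graded
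homomorphisms
\[
\psi, \phi : A \to E := \textstyle\prod E_n / \bigoplus E_n.
\]
The AF algebras $E_n$ and $\widehat E_n$ have cancellation, so~\eqref{eq:kappa} shows that
$\phi$ and $\psi$ agree on $M(A)$. Unitaries in AF algebras are joined to $1$ by paths of
length at most $4$, so $K_1(E) = K_1(\widehat E) = 0$. These facts remain true in a suitable
separable unital graded subalgebra of $E$. There $[\phi] = [\psi]$ by Lemma~\ref{lem:uct}, and
Theorem~\ref{thm:GS} provides $\Theta$ and the $v_k$.

Replace $\Theta$ by $\Theta \oplus \Theta^\op$, which extends to $A^{(1)}$ by means of the
flip. Choose a unital finite-dimensional graded subalgebra $G \subseteq A^{(1)}$ that almost
contains $W$, and a graded conditional expectation $\EE$ onto $G$. Apply Kasparov's
stabilisation theorem to each block of $G$ and to the degenerate part of $\Theta$. After we
add a further homomorphism of $G$, the map $\Theta|_G$ becomes the infinite repeat of $\tau
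\otimes 1$, where $\tau$ is a possibly nonunital graded homomorphism of $G$ into a graded
matrix algebra. So for a suitable even unitary $v \in 1 + \Kk$, the relation
\[
v\big(\phi(a) \oplus (\tau\EE(a) \otimes 1)^{\infty}\big)v^* \approx \psi(a) \oplus
(\tau\EE(a) \otimes 1)^{\infty} \qquad (a \in W)
\]
holds as accurately as we please. We may perturb $v$ so that $v - 1$ is supported on finitely
many summands, and discard the rest. Lift $v$ to a sequence of even unitaries and evaluate at
a large $n$. The right-hand side then lies in a finite-dimensional graded algebra. The
left-hand side is conjugate to $a \oplus (\sigma(a) \otimes 1_A) \oplus 0$, where $\sigma$ is
the sum of $\sigma_n$ and finitely many copies of the unital part of $\tau\EE$.
\end{proof}

\section{Approximation that respects ideals}\label{sec:ideals}

A scalar map can send an element of a proper ideal to a full element, and then it is not close
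to a summand of any multiple of the identity. We correct this by applying
Proposition~\ref{prp:stable} to finitely many subquotients in turn.

\begin{prp}\label{prp:ideal}
Let $A$ be unital and doubly AF, with every graded ideal in $\Bb$. Let $V \subseteq A$ be
finite and let $\eps > 0$. There exist $n \ge 1$ and a map $\theta$ of $A$ over $A$, with range
in a finite-dimensional graded subalgebra, such that:
\begin{enumerate}[(i)]
\item $(\id \oplus \theta)(V)$ is $\eps$-finite;
\item for each $s \in \ZZ_2$ there is a map $\chi_s$ of $A$ over $A^{(s)}$ such that, over
$A^{(s)}$, the map $n\id$ agrees to within $\eps$ on $V$ with a map equivalent to $\theta
\oplus \theta^\op \oplus \chi_s$.
\end{enumerate}
\end{prp}
\begin{proof}
We may assume that $V$ is a self-adjoint set of contractions containing $1$. Put $W = \{ab :
a,b \in V\}$ and fix a small $\delta > 0$. Choose finite-dimensional graded subalgebras $F_s
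\subseteq A^{(s)}$ that contain $u_s$ and contain $W$ to within $\delta$. For each block $b$ of
$F_s$, let $K_b$ be the ideal of $A^{(s)}$ that it generates, and put
\[
J_b = A \cap K_b \cap \beta(K_b), \qquad J^b = A \cap (K_b + \beta(K_b)).
\]

Let $\Jj$ be the lattice of graded ideals generated by $0$, $A$, and all the $J_b$ and $J^b$
for both values of $s$. It is distributive, and hence finite. Fix a maximal chain $0 = I_0
\subset \dots \subset I_m = A$ in $\Jj$. For $J \in \Jj$, the ideal $I_{k-1} + (J \cap I_k)$
is either $I_k$ or $I_{k-1}$. We say accordingly that $J$ \emph{meets} or \emph{misses} $k$.
Let $N_k$ be the intersection of the members of $\Jj$ that meet $k$. Then $N_k \subseteq I_k$,
and $N_k$ meets $k$ by distributivity.

Call $k$ \emph{split} if there is a block $b$ such that $J^b$ meets $k$ and $J_b$ misses $k$.
In that case $(I_k/I_{k-1})^{(s)} = K \oplus \beta(K)$, where $K$ is the image of $K_b \cap
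I_k^{(s)}$. The $\beta$-fixed subalgebra $I_k/I_{k-1}$ is then isomorphic to $K$, which is a
graded subquotient of $A^{(s)}$. So $I_k/I_{k-1}$ is graded AF when $k$ is split.

Call a map \emph{admissible} if it is a finite direct sum of maps $a \mapsto \sigma(a) \otimes
1_Z$ of the following kind: for some $k$ that is not split, $\sigma$ is a scalar map that
vanishes on every $J \in \Jj$ missing $k$, and $Z$ is a graded projective $A$-module with
$\langle Z, Z\rangle \subseteq N_k$. If $\theta : A \to \Kk(Z)$ is admissible, then
\begin{equation}\label{eq:preserves}
\theta(J) \subseteq \Kk(ZJ) \quad\text{for all } J \in \Jj.
\end{equation}

\emph{Claim.} Let $0 \le k \le m$, let $W' \subseteq A$ be finite, and let $\eta > 0$. There
is a $(W',\eta)$-multiplicative admissible map $\theta : A \to \Kk(Z)$ such that, with $Y = A
\oplus Z$ and $\Phi = \id \oplus \theta$, the set $\Phi(W')$ is $\eta$-finite modulo
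$\Kk(YI_k)$.

For $k = m$, take $Z = 0$. Suppose that the claim holds for $k$, and apply it with a much
smaller tolerance. We work in $D = \Kk(Y)/\Kk(YI_{k-1})$, and write $S$ for the image of
$\Kk(YI_k)$. By Lemma~\ref{lem:lift}(i), there is a finite-dimensional graded $G \subseteq D$
such that $\Phi(a)$ is close to $g_a + s_a \in G + S$ for each $a \in W'$. By
Lemma~\ref{lem:lift}(ii), there is an even projection $e \in S$ that commutes with $G$ and is
almost a unit for the $s_a$. So in $D$ we have
\begin{equation}\label{eq:cut}
\Phi(a) \approx (1-e)g_a + e\Phi(a)e \qquad (a \in W').
\end{equation}
The algebra $eDe$ is an even corner of a graded matrix algebra over $I_k/I_{k-1}$. If $k$ is
split, it is graded AF, and~\eqref{eq:cut} proves the claim for $k-1$.

Suppose that $k$ is not split. The algebra $eDe$ is doubly AF. It lies in $\Bb$, because it is
equivariantly Morita equivalent to a graded subquotient of $A$. Apply
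Proposition~\ref{prp:stable} to $e\Phi(W')e \subseteq eDe$ to obtain a scalar map $\sigma'$,
and put $\sigma = \sigma'(e\Phi(\cdot)e)$. This is almost multiplicative on $W'$
by~\eqref{eq:cut}. By~\eqref{eq:preserves}, it vanishes on each $J \in \Jj$ that misses $k$.
Since $N_k$ meets $k$, we can lift $e$ to an even projection $q \in \Kk(YN_k)$. Then $\theta
\oplus (\sigma \otimes 1_{qY})$ is admissible. Modulo $I_{k-1}$, its sum with $\id$ is close on
$W'$ to
\[
(1-e)g_a \oplus \big(x_a \oplus (\sigma'(x_a) \otimes e)\big), \quad\text{where } x_a =
e\Phi(a)e.
\]
By the choice of $\sigma'$, the claim follows for $k - 1$.

The claim for $k = 0$ gives a $(W,\delta)$-multiplicative admissible $\theta$ satisfying~(i).
The map $\vartheta = \theta \oplus \theta^\op$ is admissible too; we now write $Z$ for its
module. Fix $s$. For each block $b$ of $F_s$ we have
\[
\vartheta^{(s)}(b) \subseteq \Kk(Z^{(s)}K_b).
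\]
To see this, consider a summand of $\vartheta$ attached to $k$. If $J^b$ misses $k$, then its
extension annihilates $(J^b)^{(s)} \supseteq b$. Otherwise $J_b$ meets $k$, as $k$ is not
split, and so $N_k \subseteq J_b \subseteq K_b$.

The same inclusion holds with $b$ replaced by any matrix summand of $F_s$, and $K_b$ by the
ideal that this summand generates. For $s = 0$ the summands are the blocks. For $s = 1$,
multiply by the central projections $(1 \pm u_1)/2$.

It follows that $\vartheta^{(s)}|_{F_s}$ is a norm limit of maps $x \mapsto w^*xw$ with $w :
Z^{(s)} \to (A^{(s)})^n$. Indeed, let $e_{ij}$ be matrix units for a summand, and let $K$ be
the ideal they generate. By complete positivity we can write $\vartheta^{(s)}(e_{ij}) =
c_i^*c_j$, where the $c_j$ map into a free module and have coefficients in $K$. Let $\sum_l
x_l^* e_{11} x_l$ run through an approximate identity for $K$. The operators $w_l = \sum_j
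e_{j1} x_l c_j$ satisfy $\sum_l w_l^* e_{ij} w_l \approx c_i^*c_j$. Take for $w$ the column
formed by the $w_l$ for all the summands.

We can take $w$ to be even. If $s = 0$, then $w^*w \approx 1$ and $w^*u_0w \approx u_0$. So $w$
almost intertwines the unitaries that implement the gradings, and is close to its even part.
If $s = 1$, replace $w = w_0 + w_1$ by the even column $(w_0, u_1w_1)$. This replaces $w^*xw$
by $\frac12\big(w^*xw + \alpha(w^*\alpha(x)w)\big)$, which is still close to
$\vartheta^{(1)}(x)$.

After normalising, $w$ is an even isometry with $\|w^*aw - \vartheta(a)\| \le 3\delta$ for $a
\in W$. Expanding the square gives $\|aw - w\vartheta(a)\|^2 \le 10\delta$ for $a \in V$. Let
$\chi_s$ be the compression of $n\id$ by $1 - ww^*$. Then (ii) holds if $\delta$ is small
enough. By enlarging $n$ we can use the same $n$ for both values of $s$.
\end{proof}

\section{Central sequences}\label{sec:central}

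Throughout this section $A$ is unital and doubly AF, and $A_\omega$ is its norm ultrapower
along a free ultrafilter $\omega$. A state $\varphi$ of $A$ induces a state $\varphi_\omega$
of $A_\omega$.

\subsection*{Set up}
Let $C$ be the even part of $A_\omega \cap A'$. For $s \in \ZZ_2$, put
\[
T_s = \{x \in (A_\omega)_s : xa = \alpha^{1+s}(a)x \text{ for all } a \in A\}.
\]
Then
\[
D_1 := A_\omega \cap A' = C + T_1 \quad\text{and}\quad
D_0 := (\widehat A)_\omega \cap (\widehat A)' = C + T_0\lambda.
\]
Each $D_s$ has a grading $\gamma$ with even part $C$. Replacing $A$ by $\widehat A$ leaves $C$
unchanged and interchanges the roles of $s = 0$ and $s = 1$.

The relative commutant of a finite-dimensional subalgebra of an AF algebra is AF. So each
separable subset of $D_s$ lies in a subalgebra of $D_s$ that is an ultraproduct of AF algebras.
Hence $D_s$ has real rank zero, and its projections are unperforated: if $k$ copies of $e$ are
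subequivalent to $k$ copies of $f$, then $e \precsim f$.

A projection $p \in C$ has \emph{type $s$} if $p = v^2$ for some self-adjoint $v \in T_s$,
which we call a \emph{symmetry} for $p$. The representation $a \mapsto pa$ on $pA_\omega$ then
extends to $A^{(s)}$ by $u_s \mapsto v$. Let $\Pp$ be the set of orthogonal sums $p_0 + p_1$
with $p_s$ of type $s$. It is closed under orthogonal sums.

We use the standard fast reindexation argument (compare \cite[Chapter~5]{O}). Suppose that $B$
is generated by $A$ and countably many elements of $C \cup T_0 \cup T_1$, and that $S \subseteq
A_\omega$ is separable. Passing to a fast subsequence of representatives gives a graded
homomorphism $x \mapsto x^\flat$ of $B$ into $A_\omega$ that fixes $A$, such that the
commutation relations defining $C$, $T_0$ and $T_1$ hold for $x^\flat$ against all elements of
$S$. Given a state $\varphi$, we can also arrange that $\varphi_\omega(x^\flat b) = \lim_\omega
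\varphi_\omega(x b_k)$ for $b = (b_k) \in S$. We call $x^\flat$ a \emph{fast copy} of $x$.

\begin{lem}\label{lem:rr0}
Let $z \in T_s$ be self-adjoint and let $\eps > 0$. The hereditary subalgebra of $C$ generated
by $z^2$ contains a projection $p$ of type $s$ with $\|z - pz\| < \eps$. Consequently, given a
projection $r \in C$ and finitely many self-adjoint $z_i \in T_s$, there is $p \le r$ of type
$s$ with $\|(r-p)z_i(r-p)\| < \eps$ for all $i$.
\end{lem}
\begin{proof}
The element $x = z\lambda^{1+s} \in D_s$ is self-adjoint, and $\gamma(x_+) = x_-$. Choose a
projection $f \in \overline{x_+ D_s x_+}$ with $\|x_+ - fx_+\| < \eps/2$. Then $p = f +
\gamma(f)$ is as required, with symmetry $(f - \gamma(f))\lambda^{1+s}$. For the second
statement, apply the first to $rz_1r$, subtract the resulting projection from $r$, and continue
with $z_2$.
\end{proof}

The next lemma rests on the principle, familiar from Connes' work \cite{C}, that an
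automorphism which does not move central sequences is inner.

\begin{lem}\label{lem:state}
For every state $\varphi$ of $A$ there exists $p \in \Pp$ with $\varphi_\omega(p) = 1$.
\end{lem}
\begin{proof}
We first find $p \in \Pp$ with $\varphi_\omega(p) > 0$. By Lemma~\ref{lem:rr0}, applied to real
and imaginary parts, it suffices to find $z \in T_0 \cup T_1$ with $\varphi_\omega(z^*z) > 0$.

Suppose that there is no such $z$ in $T_1$. Then there is a unital finite-dimensional $F
\subseteq A$ such that $\operatorname{Re}\varphi(w^*\alpha(w)) \ge \frac12$ for all unitaries
$w \in F' \cap A$. Otherwise a central sequence $w$ of counterexamples would provide $z = w -
\alpha(w)$. Average $w^*\alpha(w)$ over the unitary groups of an increasing sequence of
finite-dimensional subalgebras with dense union in $F' \cap A$. A weak$^*$ limit point $x \in
A^{**}$ satisfies $\varphi(x) \ne 0$ and $bx = x\alpha(b)$ for all $b \in F' \cap A^{**}$.

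Let $c$ be the largest invariant central projection of $A^{**}$ on which $\alpha$ is inner. By
\cite{Ka}, if $bX = X\alpha(b)$ for all $b \in A^{**}$, then $X = cX$. Let $e_{ij}$ be matrix
units for a summand of $F$. The element $x_{ij} = e_{1i}x\alpha(e_{j1})$ satisfies $bx_{ij} =
x_{ij}\alpha(b)$ for $b \in e_{11}A^{**}e_{11}$. Choose partial isometries $v_k$, one of which
is $e_{11}$, such that $v_k^*v_k \le e_{11}$ and $\sum v_kv_k^*$ is the central support of
$e_{11}$. Then $X = \sum_k v_k x_{ij}\alpha(v_k)^*$ satisfies $bX = X\alpha(b)$ for all $b$. So
$x_{ij} = cx_{ij}$. Since $x$ is the sum of the elements $e_{i1}x_{ij}\alpha(e_{1j})$ over all
summands, we have $x = cx$. Hence $\varphi(c) > 0$.

On $cA^{**}$ we have $\alpha = \Ad U$. The unitary $U$ is even, because it commutes with
itself. Since $U^2$ is central, we may take $U$ self-adjoint. Then $U\lambda$ is central in
$(\widehat A)^{**}$. Let $G_n$ be increasing unital finite-dimensional subalgebras with dense
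union in $\widehat A$. By Kaplansky's density theorem, there are contractions $a_n + y_n\lambda
\in G_n' \cap \widehat A$ with $\varphi(y_n^*y_n) > \varphi(c)/2$. They define an element of
$D_0$, so $z = (y_n) \in T_0$ is as required.

By a diagonal argument, the supremum $m$ of $\varphi_\omega$ on $\Pp$ is attained at some $p$.
Suppose that $m < 1$. Then $\varphi'(a) = \varphi_\omega((1-p)a)/(1-m)$ is a state of $A$, and
there is $p' \in \Pp$ with $\varphi'_\omega(p') > 0$. For a fast copy $p^\flat$, the projection
$p^\flat + (1 - p^\flat)p'$ lies in $\Pp$, and $\varphi_\omega$ takes on it the value $m +
(1-m)\varphi'_\omega(p') > m$. This is a contradiction.
\end{proof}

We now pass from a single state to a uniform statement. The patching argument is an elementary
case of the partitions of unity in \cite{CETWW}. Our partition is not invariant, but its
failure to be invariant produces odd central sequences, and these make up for the loss.

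\begin{lem}\label{lem:full}
For each $s \in \ZZ_2$, some element of $\Pp$ is full in $D_s$.
\end{lem}
\begin{proof}
By duality we may take $s = 1$. Fix a unital finite-dimensional $F \subseteq A$ with $d$
summands, and fix $\eps > 0$. Let $\EE$ be the conditional expectation onto the commutant of
$F$ given by averaging over $\mathcal{U}(F)$. Call a self-adjoint contraction $x$ of degree $t$
\emph{good} if $\|xa - \alpha^{1+t}(a)x\| < \eps$ for all contractions $a \in F$.

By Lemma~\ref{lem:state}, for each state $\varphi$ there are a good even $y \in A$ and a good
odd $z \in A$ with $y^2 + z^2 \le 1$ and $\varphi(1 - y^2 - z^2) < 1/(4d)$. By the minimax
theorem, there are finitely many such pairs $(y_i,z_i)$ for which some convex combination of
the elements $r_i = 1 - y_i^2 - z_i^2$ has norm less than $1/(4d)$.

Let $G \supseteq F$ be a finite-dimensional subalgebra that almost contains the $r_i$, and let
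$B$ be a summand of $G$. The algebra $F' \cap B$ has at most $d$ summands. So there is an $i$
such that the approximant to $\EE(r_i)$ has normalised trace less than $1/3$ in every one of
them. Group the central projections of $G$ according to this $i$, and let $G$ increase. We
obtain orthogonal projections $e_i \in D_1$ with sum $1$ such that
\[
\tilde y = \textstyle\sum_i e_iy_i \quad\text{and}\quad \tilde z = \sum_i e_iz_i
\quad\text{satisfy}\quad \varphi(\tilde y^2 + \tilde z^2) \ge 2/3.
\]
Here and below $\varphi = \tau\circ\EE$, where $\tau$ is any trace on $(F' \cap A)_\omega$ that
is a limit along $\omega$ of tracial states of $F' \cap A$.

The elements
\[
y = \textstyle\frac12\sum_i (e_i + \alpha(e_i))y_i \quad\text{and}\quad
z = \frac12\sum_i (e_i + \alpha(e_i))z_i
\]
are good, and are even and odd respectively. Put $\mu = \sum_{i \ne j}\tau(e_i\alpha(e_j))$. We
have
\[
2(\tilde y - y) = \textstyle\sum_{i \ne j} e_i\alpha(e_j)(y_i - y_j).
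\]
Since $D_1$ commutes with $A$ and lies in the centraliser of $\varphi$, these terms are
orthogonal for the inner product defined by $\varphi$. So $\varphi((\tilde y - y)^2) \le \mu$,
and likewise for $z$. Hence
\begin{equation}\label{eq:mu}
2/3 \le 2\varphi(y^2 + z^2) + 4\mu.
\end{equation}

Consider the finitely many elements $o = \sum_i \pm(e_i - \alpha(e_i))$ of $T_1$. They have
norm at most $2$, and the average of $\tau(o^2)$ over all choices of signs is $2\mu$.
Lemma~\ref{lem:rr0} gives a projection $v^2$ of type $1$ such that $\|(1-v^2)o(1-v^2)\| < 1/10$
for every $o$. So $2\mu \le 1/100 + 8\tau(v^2)$, and~\eqref{eq:mu} yields
\[
\varphi(y^2 + z^2 + v^2) > 1/25.
\]

This holds for every $\tau$. So suitable coordinates give good elements $y, z, v \in A$ such
that $h = \EE(y^2 + z^2 + v^2)$ has value greater than $1/30$ under every tracial state of the
AF algebra $F' \cap A$. Approximate $h$ in a large finite-dimensional subalgebra. Since $0 \le
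h \le 3$, the spectral projection of the approximant for $[1/60, \infty)$ has normalised trace
at least $1/200$ in each summand. So there are contractions $x_1, \dots, x_{200} \in F' \cap A$
with $\sum_l x_l^*hx_l \ge 1/100$.

These constants do not depend on $F$ or $\eps$. Letting $F$ increase and $\eps \to 0$, we
obtain self-adjoint contractions $y \in T_0$ and $z, v \in T_1$, and contractions $x_l \in
D_1$, with
\begin{equation}\label{eq:full}
\textstyle\sum_{l=1}^{200} x_l^*(y^2 + z^2 + v^2)x_l \ge 1/100.
\end{equation}
By Lemma~\ref{lem:rr0}, choose $p_0$ of type $0$ with $\|y - p_0y\| < \delta$. Then choose $p_1
\le 1 - p_0$ of type $1$ such that the compressions of $z$ and $v$ by $1 - p_0 - p_1$ have norm
less than $\delta$. Modulo the ideal of $D_1$ generated by $p_0 + p_1$, the element $y^2 + z^2
+ v^2$ has norm at most $3\delta$. For small $\delta$, \eqref{eq:full} forces that ideal to be
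$D_1$.
\end{proof}

\begin{prp}\label{prp:decomp}
For each $n \ge 1$, the inclusion $\iota : A \to A_\omega$ decomposes into representations as
\[
\iota \cong \rho \oplus n(\phi_0 \oplus \phi_1) \oplus \psi_0 \oplus \psi_1,
\]
where $\phi_s$ and $\psi_s$ extend to representations of $A^{(s)}$, and $\rho$ is equivalent to
a summand of $\phi \oplus \phi^\op$ for $\phi = \phi_0 \oplus \phi_1$.
\end{prp}
\begin{proof}
By Lemma~\ref{lem:full}, there are $N \ge 1$, projections $q_0, q_1 \in \Pp$, and $x_{s,l} \in
D_s$ with $\sum_{l=1}^N x_{s,l}^*q_sx_{s,l} = 1$. Put $k = nN$. Take successive fast copies
$q^1, \dots, q^{2kN}$, half of them of $q_0$ and half of $q_1$, together with their symmetries
and the $x_{s,l}$. The projections $d_j = q^j\prod_{i<j}(1 - q^i)$ are orthogonal and lie in
$\Pp$. So $r' = \prod_j (1 - q^j)$ satisfies $1 - r' \in \Pp$.

If $q^j$ is a copy of $q_s$, then $\prod_{i<j}(1 - q^i)$, and hence $r'$, is subequivalent in
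$D_s$ to $N$ copies of $d_j$. Therefore $kN$ copies of $r'$ are subequivalent to $N$ copies of
$1$. By unperforation, there are $c_{s,1}, \dots, c_{s,k} \in D_s$ with $c_{s,i}^*c_{s,j} =
\delta_{ij}r'$.

Let $p = p_0 + p_1$ be a copy of $q_1$ that is fast relative to everything so far. Write $v_s$
for the symmetry of $p_s$, and $x_l$ for the copy of $x_{1,l}$. The projection $f_s =
\frac12(p_s + v_s\lambda^{1+s}) \in D_s$ commutes with the $c_{s,j}$. So
\[
w_{s,j} = f_sc_{s,j} + \gamma(f_sc_{s,j}) \in C
\]
commutes with $v_s$, and $w_{s,i}^*w_{s,j} = \delta_{ij}p_sr'$. Thus $p_s$ is the orthogonal
sum of $nN$ projections equivalent in $C$ to $p_sr'$ and one further projection of type $s$.
The projection $p_sr'$ also has type $s$.

Put $r = (1-p)r'$, so that $1 = r + p + (1-p)(1-r')$. The last term lies in $\Pp$. Let $\rho(a)
= ra$, and let $\phi_s$ be the sum of $N$ copies of $a \mapsto p_sr'a$. Let $\psi_s$ be the
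representation given by the remaining projections of type $s$. This is the required
decomposition.

Finally, $r = \sum_l r x_l^* pr' x_l r$. Write $x_l = x_l^0 + x_l^1$ for the homogeneous parts,
and take the even part of this identity. It shows that the column with entries $pr'x_l^t r$ is
an even isometry
\[
rA_\omega \to \big(pr'A_\omega \oplus (pr'A_\omega)^\op\big)^N.
\]
This isometry commutes with $A$, so $\rho$ is equivalent to a summand of $\phi \oplus
\phi^\op$.
\end{proof}

\section{A characterisation of graded AF algebras}\label{sec:main}

\begin{thm}\label{thm:main}
A separable graded $C^*$-algebra $A$ is graded AF if and only if $A$ and $A_0$ are AF and every
graded ideal of $A$, including $A$ itself, belongs to $\Bb$.
\end{thm}
\begin{proof}
If $A$ is graded AF, then it is doubly AF. Its graded ideals are graded AF, and so lie in
$\Bb$.

For the converse we may assume that $A$ is unital, because the hypotheses pass to the
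unitisation and the conclusion passes to graded ideals. Fix a finite $V \subseteq A$ and $\eps
> 0$. Take $\theta$, $n$ and $\chi_s$ from Proposition~\ref{prp:ideal}, and apply
Proposition~\ref{prp:decomp} with this $n$. Let $\bar\phi_s$ be the extension of $\phi_s$ to
$A^{(s)}$. Composing Proposition~\ref{prp:ideal}(ii) with $\bar\phi_s$ shows that $n\phi_s$
agrees to within $\eps$ on $V$ with a map equivalent to $\phi_s(\theta \oplus \theta^\op)
\oplus \bar\phi_s\chi_s$. Writing $\phi \oplus \phi^\op \cong \rho \oplus \rho'$, we have
\[
\phi(\theta \oplus \theta^\op) \cong (\phi \oplus \phi^\op)\theta \cong \rho\theta \oplus
\rho'\theta.
\]
So $\iota$ agrees to within $\eps$ on $V$ with a map equivalent to
\[
\rho(\id \oplus \theta) \oplus \rho'\theta \oplus \bar\phi_0\chi_0 \oplus \bar\phi_1\chi_1
\oplus \psi_0 \oplus \psi_1.
\]

Each of these six summands sends $V$ to an $\eps$-finite set. For the first, this is
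Proposition~\ref{prp:ideal}(i). The second has range in a finite-dimensional graded algebra.
The other four take values in graded quotients of corners of matrix algebras over $A^{(0)}$ or
$A^{(1)}$, and those are graded AF. Hence $V$ is $2\eps$-finite in $A_\omega$.

By Lemma~\ref{lem:lift}(i), the approximating subalgebra lifts to $\ell^\infty(A)$. Evaluating
at a suitable coordinate shows that $V$ is $3\eps$-finite in $A$. So $A$ is graded AF.
\end{proof}

\begin{cor}
Let $A$ be the closure of an increasing sequence of graded type~I subalgebras. If $A$ and $A_0$
are AF, then $A$ is graded AF.
\end{cor}
\begin{proof}
Each graded ideal of $A$ is again a limit of graded type~I algebras, and so lies in $\Bb$.
\end{proof}

Combining Theorem~\ref{thm:main} with the classification of graded AF algebras in \cite{ES}
gives a classification theorem with no inductive limit hypothesis on the grading.

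\begin{cor}
Let $A$ and $B$ be unital and doubly AF, with all graded ideals in $\Bb$. Then $A$ and $B$ are
isomorphic as graded $C^*$-algebras if and only if there is an $\Rr$-module isomorphism $M(A)
\to M(B)$ that is an order isomorphism and preserves the class of $(1+\lambda)/2$.
\end{cor}

\begin{rmk}
For unital $A$, let $L(A)$ be the group generated by the graded projective $A$-modules subject
to $[Y^\op] = -[Y]$. In our notation it is the cokernel of $\ind$. Kumjian, Pask and Sims
conjecture in \cite[\S9]{KPS} that the natural map $L(A) \to K_0^{\mathrm{gr}}(A)$ is an
isomorphism. This holds for $\CC$ and $\Cl$. By Morita invariance and continuity it holds for
all unital algebras covered by Theorem~\ref{thm:main}.

The conjecture is false in general. If $A = C(\TT) \otimes \Cl$, then multiplication by the odd
central generator gives $Y \cong Y^\op$ for every $Y$, so $2L(A) = 0$. But
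$K_0^{\mathrm{gr}}(A) \cong K_1(C(\TT)) \cong \ZZ$.
\end{rmk}

\section{The bootstrap hypothesis and gradings of $\Oo_2$}\label{sec:O2}

Recall that a grading of a separable unital $C^*$-algebra has the \emph{Rokhlin property} if
there is a projection $f \in A_\omega \cap A'$ with $f + \alpha(f) = 1$. Izumi
\cite[Theorem~4.2]{I} proved that $\Oo_2$ has only one such grading up to conjugacy. It can be
realised on $M_{2^\infty} \otimes \Oo_2$ with the second factor trivially graded, so it is zero
in $\KKG$.

\begin{thm}\label{thm:equiv}
The following are equivalent.
\begin{enumerate}[(a)]
\item Every doubly AF algebra is graded AF.
\item Every simple unital doubly AF algebra is graded AF.
\item Every outer grading of $\Oo_2$ whose even part is isomorphic to $\Oo_2$ has the Rokhlin
property.
\item If $A$ is a separable nuclear graded $C^*$-algebra such that $A$ and $\widehat A$ satisfy
the UCT, then $A \in \Bb$.
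\end{enumerate}
\end{thm}
\begin{proof}
Call a separable nuclear graded algebra $N$ a \emph{phantom} if $N$ and $\widehat N$ are
$KK$-contractible. Then $\KKG_*(B,N) = 0$ for all $B \in \Bb$. We show that each statement is
equivalent to
\begin{enumerate}
\item[(e)] every phantom is zero in $\KKG$.
\end{enumerate}

(e)$\Rightarrow$(d). Since $\CC$ and $\Cl$ are compact generators of $\Bb$, there is an exact
triangle $B \to A \to N$ with $B \in \Bb$ and $K_*(N) = K_*(\widehat N) = 0$ \cite[\S6]{MN}. We
may take $B$ of type~I. Representing the first morphism by a semisplit extension, we may take
$N$ nuclear. Both $N$ and $\widehat N$ satisfy the UCT, so $N$ is a phantom. Hence $A$ is
equivalent to $B$.

(d)$\Rightarrow$(a) follows from Theorem~\ref{thm:main}, and (a)$\Rightarrow$(b) is trivial.

(b)$\Rightarrow$(e). Suppose that $N$ is a nonzero phantom. After suspending, we may assume
that its unitisation $\widetilde N$ is quasidiagonal \cite{V}. Choose asymptotically
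multiplicative, asymptotically isometric ucp maps $\sigma_k$ from $\widetilde N$ to matrix
algebras. The maps $\sigma_k \oplus \sigma_k\alpha : \widetilde N \to \Ll(L_k)$ are graded when
$L_k$ is graded by the flip. They determine a graded extension
\[
0 \to \textstyle\bigoplus_k \Ll(L_k) \to R \to \widetilde N \to 0
\quad\text{with}\quad R \subseteq \prod_k \Ll(L_k).
\]
The algebras $R$ and $\widehat R$ are nuclear, satisfy the UCT, and have free $K_0$ and trivial
$K_1$. Moreover $\KKG(R,N) \cong \KKG(N,N) \ne 0$.

Let $\pi_n$ be the representation of $R$ on $\bigoplus_{k \le n}(L_k \oplus L_k^\op)$. Let $A$
be the limit of graded matrix algebras $A_n$ over $R$, in which the $n$th connecting map is the
amplification of $a \mapsto a \oplus (\pi_n(a) \otimes 1_R)$. This is Dadarlat's construction
\cite{D}. The $\pi_n$ increase and separate points, so $A$ is simple, unital and tracially AF.

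Let $\Gamma$ be the grading operator on the space of $\pi_n$, and let $J$ exchange each $L_k$
with $L_k^\op$. On crossed products, the second summand of the connecting map sends $\lambda$
to $\Gamma \otimes \lambda$. Conjugation by $1 \otimes \frac{1+\lambda}{2} + J \otimes
\frac{1-\lambda}{2}$ turns it into $(\pi_n \times \Gamma) \otimes 1$. The representations
$\pi_n \times \Gamma$ increase and separate the points of $\widehat R$. So $\widehat A$ arises
from the same construction, and is also simple and tracially AF.

Both $A$ and $\widehat A$ are nuclear, satisfy the UCT, and have trivial $K_1$. Their ordered
$K_0$-groups are torsion free, weakly unperforated and have the Riesz property, so they are
dimension groups. By Lin's classification theorem \cite{L}, $A$ and $\widehat A$ are AF.

Each connecting map is the sum of a Morita equivalence and a map through a finite-dimensional
graded algebra, so it induces an isomorphism on $\KKG(\cdot, N)$. By Milnor's sequence,
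$\KKG(A,N)$ surjects onto $\varprojlim \KKG(A_n, N) \ne 0$. Thus $A \notin \Bb$, and $A$ is not
graded AF.

(c)$\Rightarrow$(e). By \cite[Theorem~2.1]{M}, a phantom is $\KKG$-equivalent to an outer
grading of a Kirchberg algebra $N$. Then $\widehat N$ is a Kirchberg algebra \cite{KK}, and so
is its corner $N_0$. Choose a nonzero projection $q \in N_0$. By the Kirchberg--Phillips
theorem, $qNq \cong \Oo_2 \cong qN_0q$. The grading of $qNq$ is outer, because its crossed
product is simple. By (c) it has the Rokhlin property. So $qNq$, and hence $N$, is zero in
$\KKG$.

(e)$\Rightarrow$(c). For a grading as in (c), the crossed product is simple, and so Morita
equivalent to the even part. The grading is therefore a phantom, and by (e) it is
$\KKG$-equivalent to the Rokhlin grading. By \cite{GS2}, two outer actions of a finite group on
unital Kirchberg algebras are cocycle conjugate if there is an equivariant $KK$-equivalence
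between them that preserves the class of the unit. The condition on units is vacuous here, and
cocycle conjugacy preserves the Rokhlin property.
\end{proof}

We do not know whether these four equivalent statements are true.

\begin{thebibliography}{99}

\bibitem{B} B. Blackadar, \emph{$K$-theory for operator algebras}, 2nd ed., Cambridge Univ.
Press, 1998.

\bibitem{B2} B. Blackadar, \emph{Symmetries of the CAR algebra}, Ann. of Math. \textbf{131}
(1990), 589--623.

\bibitem{Br} O. Bratteli, \emph{Inductive limits of finite dimensional $C^*$-algebras}, Trans.
Amer. Math. Soc. \textbf{171} (1972), 195--234.

\bibitem{BEEK} O. Bratteli, G.A. Elliott, D.E. Evans and A. Kishimoto, \emph{Finite group
actions on AF algebras obtained by folding the interval}, $K$-Theory \textbf{8} (1994).

\bibitem{Bro} L.G. Brown, \emph{Extensions of AF algebras: the projection lifting problem},
Proc. Sympos. Pure Math. \textbf{38}, Part 1 (1982), 175--176.

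\bibitem{BP} L.G. Brown and G.K. Pedersen, \emph{$C^*$-algebras of real rank zero}, J. Funct.
Anal. \textbf{99} (1991), 131--149.

\bibitem{CETWW} J. Castillejos, S. Evington, A. Tikuisis, S. White and W. Winter, \emph{Nuclear
dimension of simple $C^*$-algebras}, Invent. Math. \textbf{224} (2021), 245--290.

\bibitem{C} A. Connes, \emph{Outer conjugacy classes of automorphisms of factors}, Ann. Sci.
\'Ecole Norm. Sup. \textbf{8} (1975), 383--419.

\bibitem{D} M. Dadarlat, \emph{Nonnuclear subalgebras of AF algebras}, Amer. J. Math.
\textbf{122} (2000), 581--597.

\bibitem{DE} M. Dadarlat and S. Eilers, \emph{On the classification of nuclear $C^*$-algebras},
Proc. London Math. Soc. \textbf{85} (2002), 168--210.

\bibitem{DEM} I. Dell'Ambrogio, H. Emerson and R. Meyer, \emph{An equivariant Lefschetz
fixed-point formula for correspondences}, Doc. Math. \textbf{19} (2014).

\bibitem{ES} G.A. Elliott and H. Su, \emph{$K$-theoretic classification for inductive limit
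$\ZZ_2$ actions on AF algebras}, Canad. J. Math. \textbf{48} (1996), 946--958.

\bibitem{GS1} J. Gabe and G. Szab\'o, \emph{The stable uniqueness theorem for equivariant
Kasparov theory}, arXiv:2202.09809.

\bibitem{GS2} J. Gabe and G. Szab\'o, \emph{The dynamical Kirchberg--Phillips theorem}, Acta
Math. \textbf{232} (2024), 1--77.

\bibitem{HR} D. Handelman and W. Rossmann, \emph{Actions of compact groups on AF
$C^*$-algebras}, Illinois J. Math. \textbf{29} (1985), 51--95.

\bibitem{I} M. Izumi, \emph{Finite group actions on $C^*$-algebras with the Rohlin property, I},
Duke Math. J. \textbf{122} (2004), 233--280.

\bibitem{Ka} R.R. Kallman, \emph{A generalization of free action}, Duke Math. J. \textbf{36}
(1969), 781--789.

\bibitem{KK} A. Kishimoto and A. Kumjian, \emph{Crossed products of Cuntz algebras by
quasi-free automorphisms}, Fields Inst. Commun. \textbf{13} (1997), 173--192.

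\bibitem{Ku} A. Kumjian, \emph{An involutive automorphism of the Bunce--Deddens algebra}, C. R.
Math. Rep. Acad. Sci. Canada \textbf{10} (1988), 217--218.

\bibitem{KPS} A. Kumjian, D. Pask and A. Sims, \emph{Graded $C^*$-algebras, graded $K$-theory,
and twisted $P$-graph $C^*$-algebras}, arXiv:1706.00563.

\bibitem{L} H. Lin, \emph{Classification of simple $C^*$-algebras of tracial topological rank
zero}, Duke Math. J. \textbf{125} (2004), 91--119.

\bibitem{M} R. Meyer, \emph{On the classification of group actions on $C^*$-algebras up to
equivariant $KK$-equivalence}, Ann. $K$-Theory \textbf{6} (2021), 157--238.

\bibitem{MN} R. Meyer and R. Nest, \emph{The Baum--Connes conjecture via localisation of
categories}, Topology \textbf{45} (2006), 209--259.

\bibitem{O} A. Ocneanu, \emph{Actions of discrete amenable groups on von Neumann algebras},
Lecture Notes in Math. 1138, Springer, 1985.

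\bibitem{Su} H. Su, \emph{$K$-theoretic classification for certain inductive limit $\ZZ_2$
actions on real rank zero $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{348} (1996),
4199--4230.

\bibitem{T} K. Thomsen, \emph{The universal property of equivariant $KK$-theory}, J. Reine
Angew. Math. \textbf{504} (1998), 55--71.

\bibitem{V} D. Voiculescu, \emph{A note on quasi-diagonal $C^*$-algebras and homotopy}, Duke
Math. J. \textbf{62} (1991), 267--271.

\end{thebibliography}

\end{document}
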